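\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Node}{\textsc{Node}}
\newcommand{\Gate}{\textsc{Gate}}
\newcommand{\Scan}{\textsc{Scan}}

\title{Visibility Maps of Terrains in $O(n\alpha^3(n)\log n+k)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hidden surface removal for terrains: given a polyhedral terrain with
$n$ vertices and a viewpoint, compute the \emph{visibility map}, whose size $k$
may be as large as $\Theta(n^2)$. The best known running time,
$O((n\alpha(n)+k)\log n)$, was obtained by Katz, Overmars and Sharir in 1992.
Here $\alpha$ is the inverse Ackermann function.

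We show that the logarithmic cost per output feature can be avoided. We give a
deterministic algorithm that runs in $O(n\alpha^3(n)\log n+k)$ time. This is
optimal whenever $k=\Omega(n\alpha^3(n)\log n)$, and it never exceeds the
standard lower bound of $\Omega(n\log n+k)$ by more than a factor of
$O(\alpha^3(n))$. More generally, for any sequence of $n$ segments in the plane,
we report within the same time the $k$ portions that lie above all earlier
segments.
\end{abstract}

\section{Introduction}

Deciding what an observer sees of a landscape is a basic task in computer
graphics and in geographic information systems. The landscape is usually
modeled as a \emph{polyhedral terrain}, the graph of a continuous piecewise
linear function over a triangulated convex polygon. The answer is the
\emph{visibility map}, the subdivision of the view into maximal regions that
each show a single facet. For a terrain with $n$ vertices, the size $k$ of this
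map can be quadratic, as when a row of narrow peaks stands in front of many
long ridges. It can also be far smaller than the number of crossings among the
projected edges. One therefore wants an \emph{output-sensitive} algorithm. The
natural target is $O(n\log n+k)$ time, the bound that is known for reporting
the crossings among $n$ segments~\cite{CE92}.

\subsection*{Related work}

\noindent\textbf{Hidden surface removal.}
For general polyhedral scenes, McKenna~\cite{Mc87} gave an $O(n^2)$ time
algorithm, which is optimal in the worst case. Agarwal and
Matou\v{s}ek~\cite{AM93} obtained the output-sensitive bound
$O(n^{1+\varepsilon}+n^{2/3+\varepsilon}k^{2/3})$.

\smallskip\noindent\textbf{Terrains.}
The edges of a terrain can be ordered from front to back. An edge is then
visible exactly where it rises above the \emph{horizon}, the upper envelope of
the earlier edges. A single horizon has $O(n\alpha(n))$ vertices~\cite{HS86},
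this bound is tight~\cite{WS88}, and the horizon can be computed in
$O(n\log n)$ time~\cite{He89}. Cole and Sharir~\cite{CS89} used a tree of
envelopes to answer ray shooting queries from a fixed viewpoint. For the whole
map, Reif and Sen~\cite{RS88} gave an $O((n+k)\log n\log\log n)$ time
algorithm, and Preparata and Vitter~\cite{PV93} a simpler one that takes
$O((n+k)\log^2 n)$ time. Katz, Overmars and Sharir~\cite{KOS92} improved the
bound to $O((n\alpha(n)+k)\log n)$. To our knowledge this has remained the best
bound. All these algorithms pay at least a logarithmic factor for each feature
of the output. In particular, their bounds for quadratic-size maps are worse
than that of McKenna.

\smallskip\noindent\textbf{Our results.}
We compute the visibility map of a terrain deterministically in time
\[
  O(n\alpha^3(n)\log n+k).
\]
Thus the complexity of the problem is $\Theta(k)$ for all
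$k=\Omega(n\alpha^3(n)\log n)$. For smaller $k$ we fall short of
$O(n\log n+k)$, by a factor of at most $\alpha^3(n)$. The bound improves on
that of~\cite{KOS92} for every $k=\omega(n\alpha^3(n))$, and running the two
algorithms side by side gives the better of the two bounds for all $k$.

We start from the tree of envelopes of~\cite{CS89,KOS92} and view it as a
tournament. For each segment, the groups of earlier segments that it defeats
behave like a stack as we move from left to right. We represent all the states
of this stack by a circuit of linear size and depth $O(\alpha(n))$, adapting
the classical schemes for range products~\cite{Yao82,CFL85,AS87}. The gates of
the circuit store small planar maps, which we explore in the manner of
Chazelle's filtering search~\cite{Ch86}. The main point is to arrange matters
so that each step of the exploration either finds a visible segment or is paid
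for by a feature of the data structure that is charged only twice.

Section~\ref{sec:horizons} solves the underlying planar problem.
Section~\ref{sec:terrains} applies it to terrains, and Section~\ref{sec:lower}
recalls the lower bound.

\section{Successive Horizons}\label{sec:horizons}

\noindent\textbf{Preliminaries.}
We work on a real RAM with the usual operations on integers of $\Theta(\log n)$
bits. Coordinates are accessed only through arithmetic operations and
comparisons. We assume that $n$ is sufficiently large, and put
$L:=\lceil\log_2 n\rceil$ and $N:=n\alpha(n)L$. Intervals on the $x$-axis are
open unless stated otherwise. We use three known results.

\begin{itemize}
\item[(T1)] The upper envelope of $m$ segments has $O(m\alpha(m))$
breakpoints~\cite{HS86}.

\item[(T2)] A set of $L^{O(1)}$ one-word integers can be maintained
deterministically, in linear space, under insertions, deletions, and
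predecessor and successor queries, in $O(1)$ time per operation~\cite{PT14}.

\item[(T3)] \emph{Fractional cascading}~\cite{CG86}. Consider a graph whose
vertices carry sorted lists (\emph{catalogs}) and whose edges (\emph{links})
carry intervals (\emph{ranges}). Suppose that the ends of each range appear in
both incident catalogs, and that at each vertex any $x$ lies in the ranges of
only $O(1)$ links. Then the catalogs can be augmented in linear time and space
so that the following holds. Given the position of $x$ in the augmented catalog
of a vertex, we can find in $O(1)$ time its position in the original catalog,
and its position in the augmented catalog across any link whose range contains
$x$.
\end{itemize}

\noindent\textbf{The problem.}
Let $s_1,\dots,s_n$ be closed non-vertical segments with distinct slopes. They
may cross and may share endpoints. We regard $s_i$ as a function of $x$ that
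equals $-\infty$ outside its domain, and we restrict $x$ to a bounded interval
containing all the domains. The \emph{horizons} are $H_0:=-\infty$ and
$H_t:=\max_{i\le t}s_i$. The segment $s_t$ is \emph{visible} at $x$ if
$s_t(x)>H_{t-1}(x)$. A \emph{visible portion} of $s_t$ is a connected component
of the set of such $x$; it always has positive length. Let $k$ be the total
number of visible portions. We prove:

\begin{theorem}\label{thm:planar}
All the visible portions of $s_1,\dots,s_n$ can be computed deterministically
in $O(n\alpha^3(n)\log n+k)$ time.
\end{theorem}

\noindent\textbf{An overview of the algorithm.}
We insert the segments in order and maintain the horizon, cut into
\emph{cells} on which it is convex and has polylogarithmic size. Testing a
segment against a cell takes constant time. The difficulty is to find the pairs
worth testing, since a segment may pass below many cells and be visible in only
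a few of them.

We therefore let each cell search for its own future segments. It keeps a stack
of \emph{blocks}, that is, sets of consecutive indices, and repeatedly replaces
the earliest block by those sub-blocks that may contain a segment visible in
the cell. Halving the blocks would cost logarithmic time for each segment
found. The static structure of Section~\ref{sec:construction} lowers this cost
to $O(\alpha(n))$ by means of circuits, and then to $O(1)$ by means of
shortcuts. Section~\ref{sec:sweep} describes the insertion process, and
Section~\ref{sec:analysis} analyzes it.

\subsection{The Construction}\label{sec:construction}

\noindent\textbf{Chains.}
We first sort the segments by slope. A \emph{chain} is a convex piecewise
linear function on an interval, with $L^{O(1)}$ edges, each lying on an input
segment. The constant $-\infty$ is also a chain.

\begin{lemma}\label{lem:chain}
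Chains can be stored so as to support the following operations. We can test in
$O(1)$ time whether the line of a given input segment is somewhere above the
chain, and obtain a witness if it is. We can replace the chain by its maximum
with such a line in $O(1)$ amortized time. We can split a chain at a given $x$,
or join two adjacent chains whose union is a chain, in $O(L)$ amortized time.
\end{lemma}

\begin{proof}
Keep the edges in a linked list, and also in the leaves of an $(L,4L)$-tree
keyed by the ranks of their slopes. The tree has constant height, and each node
stores its separators by (T2). A search for the slope of the line thus takes
$O(1)$ time. It yields the vertex, or the end of the interval, at which the
chain minus the line is smallest. This answers the test. To insert the line,
walk from that point in both directions and delete the covered edges; each edge
is deleted only once. Repairing a node that overflows or underflows costs
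$O(L)$, which is amortized over $\Omega(L)$ updates in the usual way. A split
or a join rebuilds $O(1)$ nodes.
\end{proof}

\noindent\textbf{History maps.}
Let $f_1,\dots,f_m$ be chains on a common interval $R$, formed by disjoint sets
of segments. Put $F_0:=-\infty$ and $F_i:=\max(f_1,\dots,f_i)$. The
\emph{history map} of the sequence has an \emph{edge} for each maximal interval
on which some $f_i$ is linear and exceeds $F_{i-1}$. We add a dummy edge, the
\emph{sky}, which spans $R$ above everything else and plays the role of
$f_{m+1}$. The region between an edge $e$ coming from $f_i$ and the graph of
$F_{i-1}$ is cut into \emph{trapezoids} by vertical lines through the vertices
of $F_{i-1}$. We say that these trapezoids \emph{hang from} $e$. Each of them
has a single edge of the map as its \emph{floor}, unless $F_{i-1}=-\infty$, in
which case it has no floor.

\begin{lemma}\label{lem:history}
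Let $\sigma=L^{O(1)}$ be $m$ plus the total number of vertices of
$f_1,\dots,f_m$. The history map has size $O(\sigma)$ and can be built in
$O(\sigma)$ time, together with the $x$-sorted lists of the trapezoids below
and above each edge.
\end{lemma}

\begin{proof}
A line exceeds the convex function $F_{i-1}$ on an interval, so each edge of
$f_i$ yields at most one edge of the map. Every vertex of every $F_i$ is an end
of such an edge, and it separates trapezoids only once, when it is covered.
This gives the bound on the size.

To pass from $F_{i-1}$ to $F_i$, insert the lines of $f_i$ by
Lemma~\ref{lem:chain}, while leaving a second linked list of $F_{i-1}$
untouched. Each maximal run of new edges is flanked by surviving old edges or
by ends of $R$. These delimit the part of the second list that the run covers.
Merge that part with the run to obtain the trapezoids, and then replace it by
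the run. The part of an edge that lies on $F_i$ is an interval that shrinks as
$i$ grows, so the trapezoids above the edge are generated in order from its two
ends.
\end{proof}

\noindent\textbf{The tournament.}
Take a balanced binary tree of height $L$ with leaves $1,\dots,n$, and identify
each tree node $v$ with its block of indices. Compute the upper envelope $U_v$
of the segments of each $v$ by merging. By (T1), this takes $O(N)$ time.

The \emph{cuts} of a leaf are the $x$-coordinates of the endpoints of its
segment. The cuts of an inner node are those of its two children, together with
every $L$th breakpoint of the envelope of its earlier child. So $v$ has
$2|v|+L\cdot O(|v|\alpha(n)/L)=O(|v|\alpha(n))$ cuts. The cuts of $v$ and the
breakpoints of $U_v$ divide the $x$-axis into the \emph{pieces} of $v$. There
are $O(N)$ pieces in all. On a piece, $U_v$ is either $-\infty$ or a single
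segment $s_c$. In the latter case we say that $c$ \emph{wins} the piece. A
piece of an inner node that is won by $c$ lies within a piece of one of its
children that is also won by $c$. Hence any two pieces won by $c$ are nested or
disjoint.

An \emph{item} is a piece of an inner node $v$ whose winner belongs to the
later child of $v$. The \emph{range} of the item is the piece itself, its
\emph{block} is the earlier child $u$ of $v$, and its \emph{function} is $U_u$
restricted to the range. By the choice of the cuts, this function is a chain
with at most $L$ edges.

Fix an index $c$, and traverse the pieces won by $c$ from left to right. Push
each item onto a stack at its left end and pop it at its right end, keeping
items of higher tree nodes above those of lower ones. At a generic $x$, let $v$
be the highest tree node at which $c$ wins the piece containing $x$. Then the
stack holds at most $L$ items, and
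\begin{equation}\label{eq:stack}
  \text{their blocks, from top to bottom, partition }
  \{\min v,\dots,c-1\}\text{ in increasing order.}
\end{equation}

\noindent\textbf{Circuits.}
Consider any sequence of $m$ pushes and pops on a stack of distinct items, in
which each item is pushed at most once. The stack need not be empty initially,
but every item must take part in at least one operation. The $i$th
\emph{state} is the stack after the $i$th operation, and its \emph{word} is the
list of its items from top to bottom.

A \emph{circuit} for the sequence is an acyclic graph whose nodes are the items
and some \emph{gates}. Each node has a range, which is an interval of states.
The range of an item consists of the states containing it. A gate has an
ordered list of children, whose ranges contain its own, and it is joined to
each child by a \emph{wire}. The word of an item is the item itself, and the
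word of a gate is the concatenation of the words of its children. We require:
\begin{itemize}
\item[(C1)] Every state has an \emph{output gate}. This gate has no parents,
its range is that state, and its word is the word of that state.
\item[(C2)] The parents of any node have pairwise disjoint ranges.
\end{itemize}
The following lemma is a variant of the constructions
in~\cite{Yao82,CFL85,AS87}. Since we need the additional properties of the
ranges, we give a proof in Appendix~\ref{app:circuit}.

\begin{lemma}\label{lem:circuit}
A circuit of depth $O(\alpha(m))$ with $O(m)$ gates and wires can be built in
$O(m)$ time, with the parents of each node sorted by their ranges.
\end{lemma}

We apply the lemma to the stack of each index $c$, and call the result the
\emph{circuit of $c$}. These circuits have $O(N)$ wires in total and depth at
most $D=O(\alpha(n))$. From now on we regard the range of a gate $g$ as an
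interval $R_g$ of the $x$-axis. We discard the gates whose word or range is
empty, and then all nodes that cannot be reached from an output gate.

The word of a gate $g$ is a contiguous part of the word of a state. By
\eqref{eq:stack}, it has at most $L$ items, and the union of their blocks is a
block, which we call the block of $g$. No segment of this block has an endpoint
over $R_g$. The envelope $f_g$ of the block over $R_g$ is therefore a chain,
with at most $L^2$ edges. Working bottom-up, we compute $f_g$ and the
\emph{gate map} $\M_g$, which is the history map over $R_g$ of the functions of
the children of $g$.

\begin{claim}\label{clm:maps}
The gate maps have total size $O(DN)$ and can be built in $O(DN)$ time.
\end{claim}

\begin{proof}
Let $\sigma(g)$ be the number of children of $g$ plus the number of vertices of
their functions over $R_g$. Then $f_g$ has at most $\sigma(g)$ vertices. Place
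a token on each wire and on each vertex of the function of each item. This uses
$O(N)$ tokens, since items with the same block have disjoint ranges. Going
bottom-up, let each gate $g$ take the $\sigma(g)$ tokens on its wires and on
the vertices of its children over $R_g$. It puts one on each vertex of $f_g$
and discards the others. By (C2), no two parents compete for a token. Each
token is taken at most $D$ times, so $\sum_g\sigma(g)=O(DN)$.

A single pass over the function of a node distributes it among its sorted
parents. The time bound now follows from Lemma~\ref{lem:history}.
\end{proof}

\noindent\textbf{Shortcuts.}
A trapezoid $\Delta$ of a gate map $\M_g$ is \emph{proper} if it has a floor
and, in addition, it does not hang from the sky or $g$ is an output gate. Let
$\Delta$ be proper, let $I$ be its $x$-interval, and let its floor lie on
$s_b$. Descend from $g$ through the nodes $g_1,\dots,g_r$ whose blocks contain
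$b$, where $g_1$ is a child of $g$ and $g_r$ is an item. We call
$g_1,\dots,g_r$ the \emph{path} of $\Delta$. The functions of all these nodes
equal $s_b$ over $I$. For $i<r$, the map $\M_{g_i}$ therefore has an edge $e_i$
on $s_b$ that spans $I$.

Let $h_i$ be the maximum, over $I$, of the functions of those children of $g_i$
that precede $g_{i+1}$. Its block is the union of their blocks. Its graph
consists of the floors of the trapezoids hanging from $e_i$. The
\emph{shortcut} $\Sh_\Delta$ is the history map of $h_1,\dots,h_{r-1}$. By
construction,
\begin{equation}\label{eq:prefix}
  \text{the blocks of }h_1,\dots,h_{r-1},g_r
  \text{ partition a prefix of the block of }g_1\text{, in order.}
\end{equation}
The remaining segments of that block come after $s_b$ and lie below it over
$I$.

\begin{claim}\label{clm:shortcuts}
The proper trapezoids whose paths contain a given node have disjoint
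$x$-intervals. The shortcuts have total size $O(D^2N)$ and can be built in
$O(D^2N)$ time.
\end{claim}

\begin{proof}
Suppose that the path of $\Delta$ contains the node $q$, and let $x$ be a
generic point of its interval. The function of $q$ at $x$ determines $b$. By
(C2), there is only one way to ascend from $q$ through gates whose ranges
contain $x$. The gate containing $\Delta$ is the first one on this way that is
an output gate or whose function exceeds $s_b(x)$. In its map, $\Delta$ is the
trapezoid just above $(x,s_b(x))$. So $q$ and $x$ determine $\Delta$.

Each vertex of $h_i$ is a corner of a trapezoid of $\M_{g_i}$, and by the
previous paragraph each corner serves at most one shortcut. Apart from these
vertices, a shortcut costs $O(D)$. The bound on the size thus follows from
Lemma~\ref{lem:history} and Claim~\ref{clm:maps}.

To obtain the functions $h_i$, work top-down and compute for each node the
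$x$-sorted list of the trapezoids whose paths contain it. At a gate $q$, one
pass over this list and over $f_q$ identifies the edges $e_i$ and the next
nodes of the paths. One pass over the trapezoids hanging from each such edge
gives the functions $h_i$. For each child, merge the entries that continue to
it with the proper trapezoids of $\M_q$ whose floors come from it. The list of
the child is the concatenation of these lists over its sorted parents. The time
is linear in the total size of the lists and the maps.
\end{proof}

\noindent\textbf{Links and anchors.}
We now form a graph whose vertices are the tree nodes and the edges of all the
maps, including the skies. A gate is represented by the sky of its map, and an
item by its block, which is a tree node. We link the following pairs:
\begin{enumerate}
\item[(a)] a tree node and each of its children, over all $x$;
\item[(b)] the top edge and the floor of a trapezoid, over its interval;
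\item[(c)] an edge of a gate map and the child it comes from, over the interval
of the edge;
\item[(d)] the floor of a proper trapezoid $\Delta$ and the sky of
$\Sh_\Delta$, and likewise this floor and the item $g_r$, over the interval of
$\Delta$;
\item[(e)] an edge of a shortcut that comes from $h_i$ and the edge $e_i$, over
the interval of the former;
\item[(f)] a tree node $v$ and an output gate of the circuit of $c$, over each
interval in the range of that gate on which $v$ is the highest tree node where
$c$ wins.
\end{enumerate}
Items with the same block have disjoint ranges. Together with (C2) and
Claim~\ref{clm:shortcuts}, this shows that each vertex has $O(1)$ links at any
$x$.

Besides the ends of the ranges of its links, the catalog of a tree node
contains the boundaries of its pieces. That of an edge contains the sides of
the trapezoids hanging from it. The catalog representing a gate or an item also
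contains the ends of the ranges of its parents. Each catalog is a union of
$O(1)$ lists that the construction has produced in sorted order. So the graph
can be built, and preprocessed by (T3), in $O(D^2N)$ time.

An \emph{anchor} at a vertex is a generic point $x$ together with its position
in the augmented catalog. We allow $x$ to be a symbolic point just to the left
or right of a given number. Anchors next to original catalog entries are
available without any search.

An anchor at a tree node $v$ carries one more position. If $c$ wins the piece
of $v$ containing $x$, and the circuit of $c$ has an output gate at $x$, then
the anchor includes the position of $x$ at that gate. This too can be
maintained in $O(1)$ time. When we move to a child of $v$, either the winner at
$x$ is unchanged and we keep the position, or the child is the highest tree
node where its winner wins, and we use (f). When we arrive at the block of an
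item whose range contains $x$, the second case applies.

\subsection{Inserting the Segments}\label{sec:sweep}

The algorithm runs in \emph{steps} $t=1,\dots,n$, and step $t$ turns $H_{t-1}$
into $H_t$. The $x$-axis is divided into \emph{cells} by \emph{walls} of two
kinds.

\smallskip\noindent\textbf{Primary walls.}
For an endpoint $p=(x_p,z_p)$ of $s_i$, let $\tau(p)$ be the least $j$ with
$s_j(x_p)>z_p$, or $n+1$ if there is none. As in~\cite{CS89}, we find $\tau(p)$
in $O(L)$ time by descending the tree and comparing $p$ with the envelopes. If
$\tau(p)>i$, then a \emph{primary wall} stands at $x_p$ during the steps
$i,\dots,\tau(p)$.

\begin{claim}\label{clm:convex}
If an interval $X$ contains no primary wall at step $t$, then each of $H_{t-1}$
and $H_t$ is either convex or identically $-\infty$ on $X$. Moreover, during
its lifetime, a primary wall lies in the interior of at most one of the visible
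portions being inserted.
\end{claim}

\begin{proof}
Let $x\in X$ and $t'\in\{t-1,t\}$. If $H_{t'}(x)=-\infty$, then the same holds
near $x$. Otherwise, suppose that $(x,H_{t'}(x))$ is an endpoint $p$ of some
$s_i$ with $i\le t'$. Then $\tau(p)>t'$, so its wall stands at step $t$, a
contradiction. Hence all segments attaining $H_{t'}(x)$ continue on both sides
of $x$, and $H_{t'}$ is a maximum of linear functions near $x$. The first
statement follows since $X$ is connected.

For the second statement, $x_p$ is not interior to a portion of $s_i$, and
$s_t$ is not visible at $x_p$ for $i<t<\tau(p)$.
\end{proof}

\noindent\textbf{Secondary walls.}
Each cell stores the current horizon as a chain. To keep the chains short, put
$B:=L^5$, and let the \emph{weight} of a cell be the number of edges of its
chain, or $1$ if there are none. The \emph{secondary walls} group the cells
into \emph{chunks}, whose total weights are kept between $B$ and $4B$. The
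lower bound is waived if there is only one chunk. A chunk that is too light is
merged with a neighbor. A chunk that is too heavy, or a merged chunk of weight
above $3B$, is cut at vertices of its chains or at primary walls into parts of
weight between $\lfloor 3B/2\rfloor$ and $3B$.

At the beginning of a step we add the new primary walls, remove the expired
ones, and then rebalance the chunks. The chains are split and joined
accordingly. A step increases the weight of a chunk by at most a constant
factor, so the chains always have $O(B)$ edges.

A \emph{hit} is a pair $(t,X)$ such that $X$ is a cell at step $t$ and $s_t$ is
visible somewhere in $X$. Let $K$ be the number of hits, and let $a$ be the
number of times a secondary wall is added or removed.

\begin{claim}\label{clm:hits}
We have $K=O(n+k)$ and $a=O((n+k)/B)$. The walls can be maintained in
$O(nL+k)$ total time.
\end{claim}

\begin{proof}
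The hits arise by cutting the visible portions at the walls. By
Claim~\ref{clm:convex}, the primary walls make at most $2n$ cuts. A portion cut
by $j$ secondary walls covers $j-1$ whole chunks. Each of these has weight at
least $2$, so it contains a primary wall or a breakpoint of the horizon in its
interior. Such a breakpoint disappears in this step, and at most $2k$
breakpoints are ever created. Hence $K=O(n+k)$.

A hit increases the weight by at most $2$ and a primary wall by at most $1$,
while secondary walls do not increase it. So the total variation of the weights
is $O(n+k)$. Take as a potential the sum of the distances of the chunk weights
from $[\lfloor 3B/2\rfloor,3B]$, ignoring the lower end if there is only one
chunk. A rebalancing that changes $j$ walls lowers the potential by
$\Omega(jB)$, and it takes $O(jB)$ time. Each change of a primary wall takes
$O(L)$ amortized time, using a search tree on the walls.
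\end{proof}

\noindent\textbf{The life of a cell.}
A cell is \emph{retired} whenever a wall is added or removed in its closure,
and new cells are started in its place once the walls of the step have been
updated. There are thus $O(n+a)$ cells in all. The \emph{deadline} of a new
cell is the last step before the next change of a primary wall in its closure,
or $n$ if there is no such change. We find it in $O(L)$ time from a
range-minimum tree that stores, in $x$-order, the next event of each primary
wall. A cell that does not live through its deadline is \emph{interrupted}.
This happens to only $O(a)$ cells.

Each cell $X$ has a stack of \emph{tasks}, and each task has a nonempty block
and an anchor in $X$. A task is \emph{due} at the step given by the first index
of its block, or at once if that step has passed. Its \emph{live part} consists
of the indices of its block that are at least its due step. The cell waits in a
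bucket for the due step of its top task. In step $t$, after updating the walls,
we let the cells in bucket $t$ pop and execute tasks for as long as these are
due. Tasks created together have disjoint blocks, and we push them so that the
earliest block is on top. Tasks with empty blocks are omitted.

A cell started at step $t$ with deadline $t'$ creates a task $\Node(v)$ for
each of the $O(L)$ maximal tree nodes $v\subseteq\{t,\dots,t'\}$. Their anchors
lie just to the right of the left end of the cell, and are found in $O(L)$
total time by descending from the root.

\smallskip\noindent\textbf{The tasks.}
There are three kinds of tasks. By the \emph{task of a child} $q$ of a gate we
mean $\Gate(q)$ if $q$ is a gate, and $\Node(u)$ if $q$ is an item with block
$u$. Let $X$ be the cell and $t$ the current step.

\begin{itemize}
\item $\Node(v)$ has block $v$. If all its indices are less than $t$, do
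nothing. If $v$ is the leaf $t$, insert $s_t$ into the chain of $X$ if it is
visible there; this needs no anchor. If $v$ is an inner node and $X$ contains a
boundary of one of its pieces, \emph{split} $v$, that is, create $\Node$ tasks
for its two children. Otherwise $X$ lies within a piece of $v$. If this piece
has no winner, do nothing. If it is won by $c$, \emph{enter} the circuit of
$c$: create $\Gate(g)$ for its output gate $g$ at the anchor, if there is one,
and create $\Node(\{c\})$.

\item $\Gate(g)$ has the block of $g$, and its anchor lies in $R_g$. If
$X\not\subseteq R_g$, then an end of $R_g$ lies in $X$. In this case
\emph{expand} $g$, that is, create the tasks of all its children, anchored just
inside that end. If $X\subseteq R_g$, scan $\M_g$ from its sky, as described
below.

\item $\Scan(e)$, where $e$ is an edge or a sky that spans $X$, scans the map
containing $e$ from $e$. Its block is the union of the blocks of the functions
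of that map that precede the function of $e$.
\end{itemize}

To decide whether $s_t$ is visible in $X$, we test its line against the chain.
If an endpoint $p$ of $s_t$ lies over $X$, then $p$ has no wall, so it is
strictly below $H_{t-1}$. Hence the interval on which the line exceeds the
chain is either contained in the domain of $s_t$ or disjoint from it, and the
witness of Lemma~\ref{lem:chain} tells us which. At the end of the step we glue
the inserted intervals across the walls to obtain the visible portions of
$s_t$.

\smallskip\noindent\textbf{Scanning a map.}
A trapezoid whose interval meets $X$ is \emph{wide} if its interval contains
$X$, and \emph{narrow} otherwise. A narrow trapezoid has a side over $X$. To
scan from an edge, we \emph{explore} all the trapezoids that hang from it and
meet $X$, walking left and right from the anchor. The floor of a narrow
trapezoid is always \emph{accepted}. The floor of a wide trapezoid is accepted
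if it is somewhere above the current chain of $X$. We continue in the same way,
once, from each accepted floor. For a wide trapezoid we keep the anchor, and
for a narrow one we take a new anchor just inside a side that lies over $X$.

The scan thus explores all the trapezoids over $X$ below the starting edge,
down to the first wide trapezoid whose floor is rejected, or to the bottom of
the map. It creates the following tasks.
\begin{itemize}
\item[(S1)] For a wide proper trapezoid $\Delta$ of a gate map whose floor is
accepted: a $\Scan$ task for the sky of $\Sh_\Delta$, and a $\Node$ task for
the block of the item $g_r$ that ends the path of $\Delta$.
\item[(S2)] For any other accepted floor in a gate map: the task of the child
from which the floor comes.
\item[(S3)] For an accepted floor in a shortcut that comes from $h_i$: the task
$\Scan(e_i)$.
\end{itemize}
Duplicates are removed. The floor of a wide trapezoid is the only edge of its
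function over $X$, and no other trapezoid stands on it there, so (S1) and (S2)
never concern the same child. The links (b)--(f) supply the anchors. A map has
at most $L$ functions, so (T2) sorts the new tasks in linear time. Altogether,
a scan takes time proportional to the number of trapezoids it explores.

\subsection{The Analysis}\label{sec:analysis}

\noindent\textbf{Correctness.}
The tasks of a cell form a forest, in which the children of a task are the
tasks it creates. Their blocks are disjoint. They lie within the block of their
creator, with one exception: when $\Node(v)$ enters a circuit, the block of the
output gate may begin before $v$. By \eqref{eq:stack}, each item of that gate
has its block either inside $v$ or entirely before $v$. The former blocks are
reached no later than their first index, and the latter are never live.

By induction, the live parts of the children of a task lie within its own live
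part, and the live parts on the stack are disjoint and increase from top to
bottom. Thus every task is executed when it is due, unless its cell is retired
first. A task $\Node(v)$ with a nonempty live part is due at step $\min v$. The
task $\Node(\{t\})$, if present, is the last one that its cell executes in step
$t$. Finally,
\begin{equation}\label{eq:branch}
  \text{the tasks of a cell whose live parts contain a given index
  lie on one path of the forest.}
\end{equation}

\begin{lemma}\label{lem:correct}
At the end of step $t$, the chain of every cell equals $H_t$ on that cell.
\end{lemma}

\begin{proof}
We use induction on $t$, so all tests in step $t$ are made against $H_{t-1}$.
The initial tasks of a cell $X$ cover all the steps of its life. It therefore
suffices to show that whenever a task other than a leaf task drops an index
$j\ge t$ of its block, $s_j$ is not visible at any generic $x\in X$.

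Splits and expansions drop nothing. If $X$ lies in a piece of $v$ without a
winner, then no segment of $v$ is defined on $X$. On entering the circuit of
$c$, we drop only indices $j>c$ with $s_j\le s_c$ on $X$. Similarly, by
\eqref{eq:prefix}, rule (S1) drops from the block of $g_1$ only indices $j>b$
with $s_j\le s_b$ on $X$.

Finally, suppose that $j$ belongs to the block of a function $f_i$ for which a
scan creates no task. If $f_i(x)\le F_{i-1}(x)$, then
$s_j(x)\le F_{i-1}(x)\le H_{j-1}(x)$. Otherwise $(x,f_i(x))$ lies on an edge
that was not accepted, and hence on or below a rejected floor. Then
$s_j(x)\le f_i(x)\le H_{t-1}(x)\le H_{j-1}(x)$.
\end{proof}

The next claim is the reason why the search is output-sensitive. Although we
test a future segment only against the present horizon, a positive answer is
never wrong.

\begin{claim}\label{clm:visible}
Suppose that a scan for $X$ accepts the floor of a wide trapezoid, and that
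this floor lies on $s_b$. Then $b$ is in the live part of the task, and $s_b$
is visible somewhere in $X$.
\end{claim}

\begin{proof}
Let $t$ be the current step. We have $s_b(x)>H_{t-1}(x)$ for some generic
$x\in X$, so $b\ge t$. Let the floor come from the function $f_i$ of the map.
Since the floor spans $X$, we have $s_b=F_i$ throughout $X$. The block of the
task begins no later than $t$, so the blocks of $f_1,\dots,f_i$ contain every
$j$ with $t\le j<b$. Hence $s_b(x)>s_j(x)$ for all these $j$, and
$s_b(x)>H_{b-1}(x)$.
\end{proof}

\noindent\textbf{Bounding the running time.}
It remains to count the tasks and the explored trapezoids. Consider an
\emph{entry} of a cell into the circuit of $c$. The \emph{tasks of the entry}
are the $\Gate$ and $\Scan$ tasks that descend from it without an intervening
$\Node$ task. Their blocks all precede $c$. The entry is \emph{complete} if the
cell still exists at step $c$. In that case all its tasks are executed.

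\begin{claim}\label{clm:entry}
In one entry, each gate is expanded at most once and each map is scanned at
most once. The tasks of an entry take $O(DL^3)$ time. All incomplete entries
together take $O(n+k)$ time.
\end{claim}

\begin{proof}
The block of a task that expands $g$ or scans $\M_g$ is a nonempty prefix of
the block of $g$. Two such tasks of one entry would have intersecting blocks,
so one would descend from the other. This is impossible, since the descendants
of such a task deal only with gates strictly below $g$. A shortcut $\Sh_\Delta$
is scanned only as a result of scanning the map that contains $\Delta$.

The tasks of an entry form a tree of depth $O(D)$. This tree has at most $L$
leaves, because each block in it is a nonempty union of blocks of items of the
output gate. Every map has size $O(L^2)$. This gives the bound $O(DL^3)$.

An incomplete entry belongs to an interrupted cell. It was made from a tree
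node that contains the step at which the cell is retired, so a cell has at most
$L$ such entries. Their total cost is $O(aDL^4)=O(aB)=O(n+k)$, by
Claim~\ref{clm:hits}.
\end{proof}

\begin{claim}\label{clm:static}
There are $O(N)$ splits. In complete entries, the expansions create $O(N)$
tasks, and the scans explore $O(DN)$ narrow trapezoids of gate maps and
$O(D^2N)$ narrow trapezoids of shortcuts.
\end{claim}

\begin{proof}
The cells that split $v$ all exist at step $\min v$, so they are disjoint. Each
of them contains a boundary of a piece of $v$, and splits $v$ only once.

By \eqref{eq:branch}, a cell enters the circuit of $c$ at most once, since
afterwards $c$ is live only in a leaf task. The cells that make complete
entries into this circuit all exist at step $c$, so they are disjoint. Hence a
side of a trapezoid in the maps of this circuit, or an end of the range of one
of its gates, lies over at most one of these cells. By Claim~\ref{clm:entry},
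each trapezoid is thus explored as a narrow one at most twice, and each gate is
expanded at most twice. The bounds follow from the number of wires and from
Claims~\ref{clm:maps} and~\ref{clm:shortcuts}.
\end{proof}

\begin{claim}\label{clm:wide}
In complete entries, the floor of a wide trapezoid is accepted $O(K+D^2N)$
times.
\end{claim}

\begin{proof}
We distinguish three kinds of wide trapezoids. Let $X$ be the cell, and let the
floor lie on $s_b$.

\emph{Proper trapezoids of gate maps.} The entry is complete, so $X$ exists at
step $b$, and $(b,X)$ is a hit by Claim~\ref{clm:visible}. We charge this hit.
Rule (S1) passes $b$ to a task $\Node(u)$ with $U_u=s_b$ throughout $X$. The
same equality holds for all the tree nodes between $u$ and the leaf $b$. If one
of their tasks enters a circuit, it is therefore the circuit of $b$, whose
gates do not have $b$ in their blocks. By \eqref{eq:branch}, $b$ is not live in
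any later scan for $X$. So each hit is charged at most once.

\emph{Trapezoids of shortcuts.} Let the floor come from $h_i$. Then $h_i=s_b$
throughout $X$, so the task $\Scan(e_i)$ created by (S3) begins with a wide
proper trapezoid whose floor lies on $s_b$. This task is executed no later than
step $b$, and $s_b$ is visible in $X$ by Claim~\ref{clm:visible}. Hence that
floor is accepted. It follows that this kind is no more frequent than the first
kind.

\emph{Trapezoids hanging from the sky of a gate $g$ that is not an output
gate.} The task $\Gate(g)$ meets at most one such wide trapezoid. This task was
created by an expansion, by a narrow trapezoid of a gate map, or by a trapezoid
of the present kind in a parent of $g$. The last case can repeat at most $D$
times in a row. By Claim~\ref{clm:static}, there are thus $D\cdot O(DN)$
occurrences of this kind.
\end{proof}

We can now add up. Starting the cells takes $O((n+a)L)=O(nL+k)$ time and
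creates at most that many tasks. By
Claims~\ref{clm:entry}--\ref{clm:wide}, the splits, expansions and scans create
$O(D^2N+n+k)$ tasks. An entry creates at most two tasks, and it consumes the
$\Node$ task of an inner tree node, which was created in one of the ways just
counted. Besides the trapezoids counted in these claims, each scan explores at
most one, namely a wide trapezoid whose floor is rejected or missing. Together
with the construction and the maintenance of the walls, the running time is
\[
  O(D^2N+nL+k)=O(n\alpha^3(n)\log n+k).
\]
This proves Theorem~\ref{thm:planar}.

\section{Terrains}\label{sec:terrains}

The reduction to Theorem~\ref{thm:planar} is standard~\cite{CS89,RS88,KOS92},
and we include it for completeness. We regard the terrain as a solid that
extends downward, with vertical side walls. The viewpoint lies outside this
solid, and we take it to be the origin. As usual, we assume general position.
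Specifically, no edge lies in a vertical plane through the viewpoint, and the
images of the edges defined below have distinct slopes.

\smallskip\noindent\textbf{Ordering the edges.}
We treat separately the wedge $|x|\le y$ and its three rotations by multiples
of $90^\circ$ about the $z$-axis. Clip the edges to the wedge, and map them to
the screen by $(x,y,z)\mapsto(x/y,z/y)$. Their images under
$(x,y,z)\mapsto(x/y,-1/y)$ are non-crossing segments, and under this second map
the vertical halfplanes bounded by the $z$-axis become vertical lines. Hence
the edges can be numbered so that every generic such halfplane meets them in
increasing order. A plane sweep finds this numbering in $O(n\log n)$
time~\cite{GY80}. Let $s_1,s_2,\dots$ be their images on the screen, in this
order.

\smallskip\noindent\textbf{Assembling the map.}
A generic vertical halfplane cuts the terrain in a polygonal path whose
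vertices lie on edges of the terrain. A vertex of the path is visible exactly
when its image is higher than those of all the earlier vertices. So the visible
parts of the edges are the visible portions of Section~\ref{sec:horizons}. If
the visibility map has size $k$, then there are $O(n+k)$ of them. Moreover, the
region between a visible portion of $s_t$ and $H_{t-1}$ shows the facet, or the
side wall, incident to the $t$th edge on its near side.

We therefore maintain a planar subdivision whose upper boundary is the current
horizon, with vertical edges at its jumps. Each visible portion adds one face.
This face is bounded from below by the part of the horizon that the portion
covers, which the algorithm traverses in any case. At the end we erase the
vertical edges that have the same facet on both sides. The extra time is
$O(n+k)$, and we obtain our main result.

\begin{theorem}\label{thm:terrain}
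Given a polyhedral terrain with $n$ vertices and a viewpoint in general
position, the visibility map can be computed deterministically in
$O(n\alpha^3(n)\log n+k)$ time, where $k$ is the size of the map.
\end{theorem}

The same holds for a parallel view from $y=-\infty$, where the two maps above
are replaced by the projections onto the $xz$-plane and the $xy$-plane.

\section{A Lower Bound}\label{sec:lower}

Writing the output takes $\Omega(k)$ time. The term $n\log n$ cannot be avoided
either, even when the triangulation is part of the input. We recall the
folklore argument.

\begin{prop}
In the algebraic computation tree model, computing the visibility map of a
terrain with $O(n)$ vertices requires $\Omega(n\log n)$ operations, even if the
map has size $O(n)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n\in(0,1)$ be distinct. In the plane $y=2i$, place the edge
$z=2x_ix-x_i^2$, for $0\le x\le1$. In the plane $y=2i+1$, place the edge
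$z=-2$, for $0\le x\le 1$. Join each two consecutive edges by two triangles,
and look from $y=-\infty$. All the non-vertical projected edges span $[0,1]$,
so every horizon is convex and the map has size $O(n)$. The last horizon is the
upper envelope of the tangents to $z=x^2$ at the points $x_i$, so it lists
these numbers in sorted order. The claim follows from the lower bound for
sorting~\cite{BO83}.
\end{proof}

\section{Concluding remarks}

The three factors of $\alpha(n)$ in our bound have different origins. The first
is the size of the envelopes in the tournament, and it also appears
in~\cite{KOS92}. The second arises because the vertices of an envelope may be
carried through every level of a circuit. The third is the price of the
shortcuts, which keep the depth of the circuits from multiplying $k$. Whether
all three can be removed, giving $O(n\log n+k)$ time for every $k$, remains
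open. For a single horizon, Hershberger~\cite{He89} avoids the first factor by
regrouping the segments, but his groups do not respect the order from front to
back.

A second question concerns the other scenes treated in~\cite{KOS92}, such as
disjoint balls. Our search relies on the fact that the hidden region is the
area below a function. We do not know whether constant time per output feature,
with a near-linear overhead, is possible without this property.

\appendix

\section{Circuits for a Stack}\label{app:circuit}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Define Ackermann's function by $A_1(j)=2j$, $A_d(1)=2$, and
$A_d(j)=A_{d-1}(A_d(j-1))$ for $d,j\ge2$, and let
$\alpha(m)=\min\{d: A_d(d)\ge m\}$. We show by induction on $d$, and then on
$j$, that if $m\le16A_d(j)$, there is a circuit of depth at most $2d-1$ with at
most $32jm$ wires. This suffices. Indeed, $A_d(2)=4$ and $A_{d+1}(3)\ge d$ for
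all $d$, so
\[
  A_{d+2}(3)=A_{d+1}(4)=A_d(A_{d+1}(3))\ge A_d(d),
\]
and we may take $j=3$ and $d=\alpha(m)+2$.

There are at most $m$ items. If $d=1$ or $j=1$, then $m\le32j$. We join each
output gate directly to the items of its state, using at most $m^2\le32jm$
wires.

Now let $d,j\ge2$, and put $j':=A_d(j-1)$ and $w:=16j'\ge32$. If $m\le w$, we
use the case $(d,j-1)$. Otherwise, divide the operations into
$r=\lceil m/w\rceil\le2m/w$ \emph{groups} of at most $w$ consecutive
operations. The states of a group are those that follow its operations. The
\emph{base} of a group consists of the items that are on the stack before the
group begins and are not popped during it. It forms the bottom part of each
state of the group.

\smallskip\noindent\textbf{Within a group.}
After deleting the base, each remaining item of the group takes part in one of
its operations. We apply the case $(d,j-1)$ to each group. This uses at most
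$32(j-1)m$ wires in total.

\smallskip\noindent\textbf{The bases.}
The groups whose bases contain a given item form an interval. Collect the items
with the same nonempty interval into a \emph{bundle}. If one item lies above
another in some base, then its interval is contained in that of the other. So
the items of a bundle are consecutive in every base containing them, and the
intervals of any two bundles are nested or disjoint. There are therefore fewer
than $2r$ bundles, and the successive bases arise from an empty stack by
\[
  m'\le4r\le8m/w
\]
pushes and pops of bundles. Since $m'\le m\le16A_{d-1}(j')$, the case
$(d-1,j')$ gives a circuit for this sequence with depth at most $2d-3$ and with
at most $32j'm'\le16m$ wires.

In this circuit, turn each bundle into a gate whose children are its items.
This adds at most $m$ wires. Assign to each group the state of the stack of
bundles that is current at that group, if any. The assignment is monotone. We
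may thus replace each range in the circuit by the union of the groups assigned
to its states. The result is again an interval of states, possibly empty, and
containment and disjointness of ranges are preserved.

\smallskip\noindent\textbf{Combining the circuits.}
For each state with a nonempty base, append the gate that computes this base as
the last child of the output gate of the state in its group. This adds at most
$m$ wires and establishes (C1). The new parents of the gate of a base have
distinct single states as their ranges. The bundle of an item has as its range
the groups whose bases contain the item, whereas the other parents of the item
belong to other groups. Together with the induction hypothesis, this gives
(C2). The depth is at most $2d-1$, and the number of wires is at most
\[
  32(j-1)m+16m+2m\le32jm .
\]

Outside the recursive calls, the inductive step takes $O(m)$ time and creates
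$O(m)$ gates. The time and the number of gates hence satisfy the same
recurrence as the number of wires, up to a constant factor. A final bucket sort
of the wires by the first state in the range of the parent orders the parents
of every node.
\end{proof}

\end{document}
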